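\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Kb}{\mathbb K_\beta}
\newcommand{\Tb}{\mathbb T_\beta}
\newcommand{\Rt}{\widetilde{\mathcal R}_\beta}
\newcommand{\Tt}{\widetilde T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lcm}{\operatorname{lcm}}

\title{Periodic $\beta$-expansions of rational numbers for almost every denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

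\begin{document}

\begin{abstract}
The length of the decimal period of a reduced fraction $p/q$ is a multiplicative order, and does not depend on $p$. We prove that this law holds in every Pisot base $\beta$, unit or not, for almost every denominator $q$ and for all numerators $p$, and that the period is asymptotically normal. If $\beta$ is algebraic, is not a Pisot number and has no conjugate of modulus one, we prove that for almost every $q$ no reduced fraction $p/q$ has an eventually periodic expansion. Finally, in a Pisot base the proportion of purely periodic fractions with denominator $q$, prime to the norm of $\beta$, tends to the measure of a section of the generalized Rauzy fractal.
\end{abstract}
\maketitle

Let $\beta>1$ be a real number and let $T=T_\beta:x\mapsto\beta x-\lfloor\beta x\rfloor$ act on $[0,1)$. For $\beta=10$, three facts describe the expansion of a reduced fraction $p/q$. It is eventually periodic. It is purely periodic exactly when $q$ is prime to $10$. The length of its period is the order of $10$ modulo the part of $q$ that is prime to $10$.

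The first fact holds in every Pisot base \cite{Ber,Sch80}, and Schmidt proved that it can hold for \emph{all} rationals only if $\beta$ is a Pisot or a Salem number \cite{Sch80}. The second was extended to Pisot units by Ito and Rao \cite{IR} and to all Pisot numbers by Berth\'e and Siegel \cite{BS}: the coprimality condition becomes membership in a generalized Rauzy fractal. This paper deals with the third fact, and with what remains of the first when $\beta$ is not a Pisot number.

If a non-zero rational has an eventually periodic expansion, then $\beta$ is algebraic. So let $f=f_0+f_1X+\dots+f_dX^d$ be the primitive minimal polynomial of $\beta$ over $\Z$. Put $\Lambda=\Z[\beta,\beta^{-1}]$, and let $\ord_q(\beta)$ be the order of $\beta$ in the finite ring $\Lambda/q\Lambda$. When $q$ is prime to $f_0f_d$, this is the order modulo $q$ of the companion matrix of $f$.

\begin{theorem}\label{thm:main}
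Let $\beta>1$ be an algebraic number with no conjugate of modulus $1$. There is a set $\cQ_0$ of positive integers, of natural density one, with the following property. Let $\cQ$ be either $\cQ_0$, or the set of all products of powers of finitely many given primes not dividing $f_0f_d$. Then, for all but finitely many $q\in\cQ$ and for every reduced fraction $p/q\in(0,1)$:
\begin{enumerate}
\item if $\beta$ is not a Pisot number, the $\beta$-expansion of $p/q$ is not eventually periodic;
\item if $\beta$ is a Pisot number, the least period of the $\beta$-expansion of $p/q$ is $\ord_q(\beta)$.
\end{enumerate}
In the Pisot case, moreover, the frequency of each block of digits in the period of $p/q$ tends to its Parry measure as $q\to\infty$ in $\cQ$, uniformly in $p$.
\end{theorem}

For these bases, assertion (1) greatly weakens the hypothesis of Schmidt's theorem. In order that $\beta$ be a Pisot number, it suffices that \emph{one} numerator give an eventually periodic expansion for each $q$ in a set of positive upper density. It also suffices that infinitely many fractions $p/\ell^k$ have an eventually periodic expansion, for a single prime $\ell\nmid f_0f_d$. One cannot replace $\cQ$ by the set of all integers; see Section~\ref{sec:ex}.

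Our second result counts the purely periodic fractions. Let $\beta$ be a Pisot number and let $\Rt\subset\Kb\times\R$ be the generalized Rauzy fractal of \cite{BS}, recalled in Section~\ref{sec:beta}. Give $G=[0,1)\times\prod_{\ell\mid f_0}\Z_\ell$ its natural probability measure, and let $\iota:G\to\Kb\times\R$ be the diagonal map.

\begin{theorem}\label{thm:count}
Let $\beta$ be a Pisot number and let $j\ge0$. As $q\to\infty$ through all integers prime to $f_0$, the proportion of reduced fractions $p/q\in(0,1)$ whose expansion has preperiod at most $j$ tends to a limit $\rho_j(\beta)$. The limiting proportion $\rho_0(\beta)$ of purely periodic fractions is the measure of $\iota^{-1}(\Rt)$, and $\rho_j(\beta)\to1$ as $j\to\infty$.
\end{theorem}

The proof of Theorem~\ref{thm:main} compares two entropies. The two-sided $\beta$-shift maps to the solenoid defined by $f$, and a periodic expansion of denominator $q$ is sent to a torsion point. We show that for $q\in\cQ$ the orbits of \emph{all} these torsion points equidistribute. A limit of periodic orbits of the $\beta$-shift therefore has entropy at least the logarithm of the Mahler measure of $f$. Since the $\beta$-shift has entropy $\log\beta$, the base must be a Pisot number and the limit must be the measure of maximal entropy. Every cycle in question then visits an interval on which congruent orbits merge, and this determines its length.

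\smallskip

Earlier work on rationals in Pisot bases concerns mainly the largest interval $[0,\gamma(\beta))$ in which all fractions with denominator prime to $f_0$ are purely periodic \cite{Aki,ABBS,AFSS,MS,HS}. The relation between period lengths and linear recurrences modulo $q$ was studied by Qu, Rao and Yang \cite{QRY}. To our knowledge, no formula for the period was known for general Pisot bases.

We borrow several ingredients. The map to the solenoid is the arithmetic coding of Vershik, Sidorov and Schmidt, in the form given in \cite{Sch00}. The merging of orbits rests on Barge's theorem that Pisot numbers are weakly finitary \cite{Bar}. For the set $\cQ_0$ we apply Bourgain's bound for Mordell sums \cite{Bou} at a completely split prime factor of $q$; this way of reaching almost all moduli comes from the work of Kurlberg, Ostafe, Rudnick and Shparlinski on quantum ergodicity \cite{KORS}. Denominators with fixed prime factors were treated in integer bases by Korobov \cite{Kor}; see \cite{BhS} for related sums involving linear recurrences.

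Section~\ref{sec:beta} collects what we need about $\beta$-numeration, and Section~\ref{sec:rep} introduces the solenoid. Equidistribution is proved in Section~\ref{sec:equi}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:per} and Theorem~\ref{thm:count} in Section~\ref{sec:count}.

\section{$\beta$-numeration}\label{sec:beta}

\emph{Throughout, $\beta>1$ is algebraic and has no conjugate of modulus $1$.} Its conjugates are $\beta=\beta_1,\dots,\beta_d$, and $K=\Q(\beta)$. Integers greater than $1$ count as Pisot numbers. The letter $\ell$ denotes a prime, and $e(t)=\exp(2\pi it)$.

\subsubsection*{The $\beta$-shift}
The expansion of $x\in[0,1)$ has digits $u_i=\lfloor\beta T^{i-1}x\rfloor$, $i\ge1$. Let $d^*_\beta(1)$ be the limit of these expansions as $x\to1^-$. A sequence of digits is an expansion if and only if all its tails are lexicographically smaller than $d^*_\beta(1)$ \cite{Par}. The two-sided $\beta$-shift $X_\beta$ consists of the digit sequences $(u_i)_{i\in\Z}$ all of whose right tails are at most $d^*_\beta(1)$. For any bounded sequence $u$ we write
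$$(Su)_i=u_{i+1},\qquad \val(u)=\sum_{i\ge1}u_i\beta^{-i}.$$
The system $(X_\beta,S)$ has topological entropy $\log\beta$ and a unique measure of maximal entropy $m_\beta$, the Parry measure \cite{Hof}. Its image under $\val$ is an ergodic $T$-invariant measure equivalent to Lebesgue measure \cite{Ren,Par}.

\subsubsection*{Levels}
By Gauss's lemma, $\Lambda\simeq\Z[X^{\pm1}]/(f)$. Hence $\Lambda/\ell\Lambda$ is an $\F_\ell$-algebra of dimension at most $d$, with equality if $\ell\nmid f_0f_d$. A prime dividing $f_0f_d$ may be invertible in $\Lambda$, so we use the following substitute for the denominator.

\begin{definition}
An element $y$ of an abelian group has \emph{level $q$} if $qy=0$ and $(q/\ell)y\ne0$ for every prime $\ell\mid q$ with $\ell\nmid f_0f_d$. A number $x\in K$ has level $q$ if its class in $K/\Lambda$ has level $q$.
\end{definition}

A reduced fraction $p/q$ has level $q$, because a prime $\ell\nmid f_0f_d$ is not invertible in $\Lambda$. Since $\beta$ is a unit of $\Lambda$ and
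\begin{equation}\label{eq:cong}
T^nx\equiv\beta^nx\pmod\Lambda,
\end{equation}
the map $T$ preserves the property of having level $q$.

\subsubsection*{The representation space}
\emph{In the rest of this section, $\beta$ is a Pisot number}, so that $\Lambda=\Z[1/\beta]$. As in \cite{BS}, let $\Kb$ be the product of the completions of $K$ at the places $v$ with $|\beta|_v<1$. These are the Archimedean places other than the given real one, and the prime ideals dividing $\beta$. Let $\delta:K\to\Kb$ be the diagonal embedding and put $\Delta(x)=(\delta(x),x)\in\Kb\times\R$. The field $K$ acts on $\Kb\times\R$ by coordinatewise multiplication. The generalized Rauzy fractal is the compact set
$$\Rt=\Big\{\Big(-\sum_{i\ge0}u_{-i}\,\delta(\beta^i),\ \val(u)\Big):\ u\in X_\beta\Big\}.$$
The map $\iota$ sends $(t,(s_\ell)_{\ell\mid f_0})$ to the point with coordinate $t$ at each Archimedean place and $s_\ell$ at each place above $\ell$.

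The ring $\mathcal O_K[1/\beta]$ consists of the elements of $K$ that are integral at all the remaining places, so it is a lattice in $\Kb\times\R$. It contains $\Lambda$ with finite index. Hence $\Delta(\Lambda)$ is discrete and
$$\Tb=(\Kb\times\R)/\Delta(\Lambda)$$
is a compact group, on which $\beta$ acts as an automorphism. We write $\pr$ for the projection onto $\Tb$, and call two points \emph{congruent} if they have the same projection.

For $P=(a,b)\in\Kb\times[0,1)$ put $\Tt P=\beta P-\Delta(\lfloor\beta b\rfloor)$. We call $b$ the \emph{real coordinate} of $P$. If $u_1u_2\cdots$ is the expansion of $b$, then
\begin{equation}\label{eq:iter}
\Tt^n(a,b)=(\beta^na,0)+\Tt^n(0,b),\qquad
\Tt^n(0,b)=\Big(-\sum_{i=1}^nu_i\,\delta(\beta^{n-i}),\ T^nb\Big)\in\Rt .
\end{equation}
Fix a product $B\subset\Kb$ of closed balls centred at $0$, and put $\Omega=B\times[0,1)$. We take the radii so large that
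$$\Tt\Omega\subset\Omega,\qquad \Rt\subset B\times[0,1],\qquad \iota(G)\subset\Omega,\qquad \pr(\Omega)=\Tb .$$
The last condition can be met because $\Tb$ is compact and $1\in\Lambda$. We call the points of $\bigcap_{n\ge0}\Tt^n\Omega$ \emph{reduced}. The image under $\Tt$ of a reduced point is reduced. Part (2) of the next lemma is a half-open form of the criterion of \cite{IR,BS}, and is proved by their argument.

\begin{lemma}\label{lem:red}
\begin{enumerate}
\item Every point of $\Tb$ has a reduced lift.
\item A number $x\in K\cap[0,1)$ has a purely periodic expansion if and only if $\Delta(x)$ is reduced.
\item A point of $\Omega$ whose real coordinate is not in $K$ is reduced if and only if it lies in $\Rt$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\xi\in\Tb$, the sets $\Tt^n\Omega\cap\pr^{-1}(\xi)$ are finite and decreasing. They are non-empty because $\beta^{-n}\xi$ has a lift in $\Omega$.

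(2) Suppose $T^nx=x$ with $n\ge1$. By \eqref{eq:iter}, $\delta(x)\in\beta^{mn}\delta(x)+B$ for all $m\geq 1$, so $\delta(x)\in B$. Thus the whole $\Tt$-cycle of $\Delta(x)$ lies in $\Omega$, and $\Delta(x)$ is reduced. Conversely, let $\Delta(x)$ be reduced and choose $q\geq 1$ with $qx\in\Lambda$. The finite set $A=\Delta(q^{-1}\Lambda)\cap\Omega$ is stable under $\Tt$ and contains every preimage in $\Omega$ of each of its points. So $\Delta(x)\in\Tt^nA$ for all $n$, which forces $\Delta(x)$ to be periodic.

(3) By \eqref{eq:iter}, a reduced point is a limit of points of $\Rt$, and so lies in $\Rt$. Conversely, let $P\in\Rt$ come from $u\in X_\beta$ with $\val(u)\notin K$. No tail of $u$ equals $d^*_\beta(1)$, whose value is $1$, so every tail of $u$ is an expansion. The point of $\Rt$ that comes from $S^{-n}u$ therefore lies in $\Omega$, and $\Tt^n$ maps it to $P$.
\end{proof}

\subsubsection*{Merging of orbits}
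Barge \cite{Bar} proved that every Pisot number has the following weak finiteness property.
\begin{itemize}
\item[(W)] For every positive $z\in\Z[1/\beta]$ and every $\varepsilon>0$ there is $t\in[0,\varepsilon)$ such that both $t$ and $z+t$ have finite expansions.
\end{itemize}

\begin{lemma}\label{lem:merge}
There are a non-empty open interval $J\subset(0,1)$ and an integer $k$ with the following property. If $P,P'\in\Omega$ are congruent and the real coordinate of $P$ lies in $J$, then $\Tt^kP=\Tt^kP'$.
\end{lemma}

\begin{proof}
We have $P'-P=\Delta(z)$, where $z$ lies in a finite subset of $\Lambda$ that depends only on $\Omega$. The points $\Tt^kP$ and $\Tt^kP'$ are congruent, so they are equal as soon as their real coordinates are. We treat the values of $z$ one after the other. It is then enough to show that, given $z\in\Lambda$, every open interval $I\subset(0,1)$ contains an open interval on which either $b+z\notin[0,1)$ throughout, or $T^k(b+z)=T^kb$ throughout, for some $k$.

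After shrinking $I$, the interval $I+z$ is either disjoint from $[0,1)$ or contained in $(0,1)$. Assume the latter. We use the following remark: if $T^nc=0$, then $T^n(c+s)=\beta^ns$ for all small $s\ge0$. Choose $c\in I$ with a finite expansion. By (W) applied to $c+z$, there is an arbitrarily small $t\ge0$ such that $t$ and $c+z+t$ have finite expansions. By the remark, $b_0=c+t$ has a finite expansion too, and we may assume $b_0\in I$. Take $k$ with $T^kb_0=T^k(b_0+z)=0$. Then $T^k(b_0+s)=\beta^ks=T^k(b_0+z+s)$ for all small $s>0$.
\end{proof}

\section{Representation of the $\beta$-shift in a solenoid}\label{sec:rep}

We no longer assume that $\beta$ is a Pisot number. Consider the compact group
$$\Y=\{y\in(\R/\Z)^\Z:\ f(S)y=0\}.$$
It is a $\Lambda$-module, with $\beta$ acting as $S$. In particular, a point killed by $q$ is fixed by $S^{\ord_q(\beta)}$. By Yuzvinskii's formula (see \cite{LSW}), the entropy of $S$ for the Haar measure of $\Y$ is $\log\mathrm M(f)$, where
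$$\mathrm M(f)=|f_d|\prod_{i=1}^d\max(1,|\beta_i|).$$
Since no $\beta_i$ has modulus $1$, we have $\mathrm M(f)\le\beta$ only if $\beta$ is a Pisot number.

\subsubsection*{The representation map}
On the unit circle, $1/f$ has an absolutely convergent Laurent series. Hence $f(S)$ is invertible on bounded real sequences. For a bounded integer sequence $u$, put
$$\pi(u)=f(S)^{-1}u\ \bmod 1\ \in\Y .$$
The map $\pi$ is additive, commutes with $S$, and is continuous on $X_\beta$.

\begin{lemma}\label{lem:level}
Let $u$ be a periodic two-sided sequence of integers. Then $\pi(u)=0$ if and only if $\val(u)\in\Lambda$. Consequently, $\pi(u)$ has level $q$ if and only if $\val(u)$ has level $q$.
\end{lemma}

\begin{proof}
The operator $f(S)$ is injective, hence bijective, on the space of rational sequences of a given period. So $v=f(S)^{-1}u$ is periodic and rational. Put $U=\sum_{i\ge1}u_iX^{-i}$ and $V=\sum_{i\ge1}v_iX^{-i}$. The relation $f(S)v=u$ gives
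$$fV=A+U,$$
where $A$ is a polynomial whose coefficients are integer combinations of the $v_i$. At $X=\beta$ we get $\val(u)=-A(\beta)$. Thus $\val(u)\in\Lambda$ if $v$ is an integer sequence.

Conversely, suppose $A(\beta)\in\Lambda$. Then $A=A_1+fA_2$ with $A_1\in\Z[X^{\pm1}]$ and $A_2\in\Q[X^{\pm1}]$, and $f\cdot(V-A_2)=A_1+U$ has integer coefficients. The coefficients of $V-A_2$ have a least common denominator $m$. If a prime $\ell$ divided $m$, then $f$ and $m(V-A_2)$ would reduce to non-zero elements of the field $\F_\ell((X^{-1}))$ with product zero. So $m=1$. Hence $v_i\in\Z$ for all large $i$, and for all $i$ by periodicity.

The last assertion follows by applying the first to integer multiples of $u$.
\end{proof}

\section{Equidistribution of torsion orbits}\label{sec:equi}

We call $\beta$ \emph{non-degenerate} if no quotient $\beta_i/\beta_j$ with $i\ne j$ is a root of unity. If such a quotient is a root of unity, then by Galois conjugation $\zeta\beta$ is a conjugate of $\beta$ for some root of unity $\zeta\ne1$. Hence Pisot numbers are non-degenerate. \emph{In this section $\beta$ is non-degenerate}, and implied constants depend only on $\beta$.

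Let $\cP$ be the set of primes $\ell\nmid f_0f_d$ such that $f$ has $d$ distinct roots $\theta_1,\dots,\theta_d$ in $\F_\ell$, and such that every $\theta_i$ and every $\theta_i/\theta_j$ with $i\ne j$ has multiplicative order greater than $\ell^{1/3}$.

\begin{definition}
A prime $\ell\in\cP$ is a \emph{witness} for $q$ if
$$\ell\mid q,\qquad \ell^2\nmid q,\qquad \ell\ge\exp\sqrt{\log q},\qquad \gcd\big(\ell-1,\ \ord_{q/\ell}(\beta)\big)\le\ell^{1/12}.$$
We let $\cQ_0$ be the set of integers that have a witness. For a finite set $\Sigma$ of primes not dividing $f_0f_d$, we let $\cQ_\Sigma$ be the set of positive integers all of whose prime factors lie in $\Sigma$.
\end{definition}

\begin{theorem}\label{thm:equi}
\begin{enumerate}
\item The set $\cQ_0$ has natural density one.
\item Let $\cQ$ be $\cQ_0$ or $\cQ_\Sigma$. If $y_j\in\Y$ has level $q_j\in\cQ$ and $q_j\to\infty$, then the uniform probability measures on the $S$-orbits of the $y_j$ converge weakly to the Haar measure of $\Y$.
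\end{enumerate}
\end{theorem}

\subsection{Almost every integer has a witness}

\subsubsection*{The set $\cP$ has positive density}
By Chebotarev's theorem, $f$ has $d$ distinct roots modulo a positive proportion of the primes. Let $\ell\le M$ be such a prime, with $\ell\nmid f_0f_d$ and $\ell\notin\cP$. Then, for some $n\le M^{1/3}$, it divides the numerator of
$$\prod_i(\beta_i^n-1)\prod_{i\ne j}(\beta_i^n-\beta_j^n).$$
This is a non-zero rational number whose numerator is $e^{O(n)}$, and so has $O(n)$ prime factors. There are therefore $O(M^{2/3})$ such primes. Thus $\sum_{\ell\in\cP,\,\ell\le M}1/\ell\sim c\log\log M$ for some $c>0$.

\subsubsection*{Small factors of $\ell-1$}
Let $N$ be large. Put
$$E=(d+1)!,\qquad Z=(\log N)^{3E},\qquad s(\ell)=\gcd\big(\ell-1,\ \lcm(1,\dots,\lfloor Z\rfloor)\big).$$
Let $M\ge\exp\sqrt{\log N}$. By the Brun--Titchmarsh inequality, with $r^i$ running over prime powers,
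$$\sum_{M<\ell\le2M}\log s(\ell)\le\sum_{r^i\le Z}(\log r)\,\#\{\ell\le2M:\ \ell\equiv1\bmod r^i\}\ll\frac{M\log Z}{\log M}.$$
So the primes $\ell\in(M,2M]$ with $s(\ell)>\ell^{1/12}$ have sum of reciprocals $O(\log Z/\log^2M)$. Summed over dyadic values of $M\ge\exp\sqrt{\log N}$, this is $O(\log Z/\sqrt{\log N})=o(1)$. Hence the set
$$\cP_N=\big\{\ell\in\cP:\ \exp\sqrt{\log N}<\ell\le N^{1/4},\ s(\ell)\le\ell^{1/12}\big\}$$
satisfies $\sum_{\ell\in\cP_N}1/\ell\to\infty$. By the Tur\'an--Kubilius inequality, all but $o(N)$ integers $q\le N$ have a prime factor in $\cP_N$. Only $o(N)$ of them are divisible by the square of a prime of $\cP_N$.

Let then $q=\ell q'\le N$, with $\ell\in\cP_N$ and $\ell\nmid q'$. If $\ell$ is not a witness for $q$, then $\gcd(\ell-1,\ord_{q'}(\beta))$ does not divide $s(\ell)$. So some prime power $m>Z$ divides both $\ell-1$ and $\ord_{q'}(\beta)$. It remains to show that this is rare.

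\subsubsection*{Large common factors}
Fix $\ell$ and a prime power $m>Z$. For a prime $r$, the algebra $\Lambda/r\Lambda$ has dimension at most $d$ over $\F_r$. In it, $\beta^{r^E-1}-1$ is nilpotent, and so $\beta^{(r^E-1)r^d}=1$. It follows that $\ord_{r^i}(\beta)$ divides $(r^E-1)r^{d+i}$. Thus, if $m$ divides $\ord_{q'}(\beta)$, there is a prime power $r^i$ dividing $q'$ for which one of the following holds.
\begin{itemize}
\item $m\mid r^E-1$. Then $r>m^{1/E}$, and $r$ lies in one of at most $2E$ classes modulo $m$. The sum of $1/r$ over such $r\le N$ is at most $2E\big(m^{-1/E}+(1+\log N)/m\big)$.
\item $m\mid r^{d+i}$. Then $r$ is determined by $m$, and $q'$ is divisible by the least power of $r$ that is at least $m^{1/(d+1)}$.
\end{itemize}
Since $m>Z$, each case accounts for $O(N\ell^{-1}(\log N)^{-3})$ integers $q'\le N/\ell$. The number $\ell-1$ has $O(\log N)$ prime power divisors $m$. Summing over $m$ and $\ell$ gives $O(N\log\log N/\log^2N)$ integers $q$. This proves assertion (1).

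\subsection{Equidistribution for denominators with a witness}

Every non-trivial character of $\Y$ has the form $y\mapsto e\big((g(S)y)_0\big)$, with $g\in\Z[X^{\pm1}]$ not divisible by $f$. Fix such a $g$. The ideal $(f,g)$ contains a positive integer $R$, so that
\begin{equation}\label{eq:res}
g(S)y=0\ \Longrightarrow\ Ry=0\qquad(y\in\Y).
\end{equation}
Let $y$ have level $q$ and put $z=g(S)y$. By Weyl's criterion, we must show that the mean value of the periodic sequence $(e(z_n))_n$ tends to $0$ as $q\to\infty$ in $\cQ$, uniformly in $y$.

For $\cQ_0$ we use the following result. It is \cite[Theorem 1]{Bou}, written in terms of a primitive root.

\begin{lemma}[Bourgain]\label{lem:bou}
For $h\ge1$ and $\varepsilon>0$ there is $\eta>0$ such that the following holds for all large primes $\ell$. Let $a_i,\tau_i\in\F_\ell^*$ for $1\le i\le h$. If every $\tau_i$ and every $\tau_i/\tau_j$ with $i\ne j$ has order greater than $\ell^\varepsilon$, then
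$$\Big|\sum_{t=1}^{\ell-1}e\Big(\frac{a_1\tau_1^t+\dots+a_h\tau_h^t}{\ell}\Big)\Big|\le\ell^{1-\eta}.$$
\end{lemma}

Let $q\in\cQ_0$ be large, with witness $\ell$; then $\ell>R$. Write $y=y'+y''$ with $y',y''\in\Y$, $\ell y'=0$ and $(q/\ell)y''=0$. We have $y'\ne0$ because $y$ has level $q$. By \eqref{eq:res}, $z'=g(S)y'$ is non-zero. It is a solution of the recurrence $f(S)z'=0$ with values in $\ell^{-1}\Z/\Z$, so
$$z'_n=\frac{a_1\theta_1^n+\dots+a_d\theta_d^n}{\ell},$$
with coefficients $a_i\in\F_\ell$ that are not all zero.

The sequence $z-z'=g(S)y''$ has period $L=\ord_{q/\ell}(\beta)$. On each progression $n=n_0+Lt$, the term $e(z_n)$ is therefore a constant of modulus $1$ times
$$e\Big(\frac1\ell\sum_ia_i\theta_i^{n_0}\,(\theta_i^L)^t\Big).$$
Since $\gcd(L,\ell-1)\le\ell^{1/12}$, the $\theta_i^L$ and their pairwise quotients have order greater than $\ell^{1/3-1/12}=\ell^{1/4}$. We discard the terms with $a_i=0$ and apply Lemma~\ref{lem:bou}. The mean value on each progression has modulus at most $\ell^{1-\eta}/(\ell-1)$, with $\eta>0$ depending only on $d$. This tends to $0$, because $\ell\ge\exp\sqrt{\log q}$.

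\subsection{Equidistribution for denominators with fixed prime factors}

Let $q\in\cQ_\Sigma$. Then $y$ has order exactly $q$. By \eqref{eq:res}, the order $\prod_{\ell\in\Sigma}\ell^{k_\ell}$ of $z$ is at least $q/R$, so $\max k_\ell\to\infty$ with $q$. Write $z=\sum_{\ell\in\Sigma}z^{(\ell)}$, where $z^{(\ell)}\in\Y$ has order $\ell^{k_\ell}$.

The companion matrix $C$ of $f/f_d$ lies in $\mathrm{GL}_d(\Z_\ell)$ for each $\ell\in\Sigma$. Fix $L\ge1$ such that $C^L\equiv I\bmod\ell^2$ for all $\ell\in\Sigma$, and fix $0\le n_0<L$. Consider a prime $\ell\in\Sigma$ with $k=k_\ell\ge1$. Lifting $d$ initial values, we can write $z^{(\ell)}_n=\ell^{-k}v_n\bmod\Z_\ell$, where $v_n$ is the first coordinate of $C^n\mathbf v$ and $\mathbf v\in\Z_\ell^d\setminus\ell\Z_\ell^d$. Let $W$ be the $\ell$-adic logarithm of $C^L$. Then $t\mapsto v_{n_0+Lt}$ extends to an analytic function $\phi_{\mathbf v}$ on $\Z_\ell$, namely the first coordinate of $C^{n_0}\exp(tW)\mathbf v$.

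The integers $t$ equidistribute in $\prod_{\ell\in\Sigma}\Z_\ell$. Hence the mean value of $e(z_{n_0+Lt})$ is the product, over the primes with $k_\ell\geq 1$, of the integrals
$$I_\ell=\int_{\Z_\ell}e\big(\ell^{-k}\phi_{\mathbf v}(t)\big)\,dt ,$$
where $e$ is viewed as a character of $\Q_\ell/\Z_\ell$. It suffices to show that $I_\ell\to0$ as $k\to\infty$, uniformly in $\mathbf v$.

Put $h=\lceil k/2\rceil$. For $s,t\in\Z_\ell$ we have $\phi_{\mathbf v}(t+\ell^hs)\equiv\phi_{\mathbf v}(t)+\ell^hs\,\phi'_{\mathbf v}(t)\bmod\ell^k$. Averaging over $s$ gives
$$|I_\ell|\le\omega_{k-h}(\mathbf v),\qquad\text{where}\quad \omega_i(\mathbf v)=\operatorname{meas}\{t\in\Z_\ell:\ \phi'_{\mathbf v}(t)\in\ell^i\Z_\ell\}.$$
Over an algebraic closure of $\Q_\ell$ we have $\phi_{\mathbf v}(t)=\sum_jc_j\exp(\lambda_jt)$, where the $c_j$ are not all zero and $\lambda_j=\log\beta_j^L$. The $\lambda_j$ are non-zero, and they are distinct because $\beta$ is non-degenerate. So $\phi'_{\mathbf v}$ is not identically zero, and by Strassmann's theorem it has finitely many zeros in $\Z_\ell$. Thus the functions $\omega_i$ decrease pointwise to $0$. They are locally constant on the compact set $\Z_\ell^d\setminus\ell\Z_\ell^d$, so the convergence is uniform by Dini's theorem. This completes the proof of Theorem~\ref{thm:equi}.\qed

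\section{Existence and length of periods}\label{sec:per}

For non-degenerate bases we prove more than Theorem~\ref{thm:main}, since the argument applies to every element of $K$ of level $q$.

\begin{theorem}\label{thm:field}
Let $\beta$ be non-degenerate and let $\cQ$ be $\cQ_0$ or $\cQ_\Sigma$. The following holds for all but finitely many $q\in\cQ$ and every $x\in K\cap[0,1)$ of level $q$.
\begin{enumerate}
\item If $\beta$ is not a Pisot number, the expansion of $x$ is not eventually periodic.
\item If $\beta$ is a Pisot number, the class $x+\Lambda$ contains exactly one purely periodic number, and the least period of the expansion of $x$ is the least $n\ge1$ such that $(\beta^n-1)x\in\Lambda$.
\end{enumerate}
In the Pisot case, the measure on $X_\beta$ defined by the period of $x$ tends weakly to $m_\beta$ as $q\to\infty$ in $\cQ$, uniformly in $x$.
\end{theorem}

\begin{proof}
Suppose that $x_j$ has level $q_j\in\cQ$ and an eventually periodic expansion, and that $q_j\to\infty$. Let $u^{(j)}\in X_\beta$ be the two-sided repetition of the period of $x_j$, and let $\mu_j$ be the uniform measure on its $S$-orbit. The number $\val(u^{(j)})$ lies on the $T$-orbit of $x_j$, so it has level $q_j$. By Lemma~\ref{lem:level}, $\pi(u^{(j)})$ has level $q_j$ too.

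\smallskip\noindent\textbf{Comparison of entropies.}
Let $\mu$ be a weak limit point of the $\mu_j$. It is $S$-invariant. By Theorem~\ref{thm:equi} and the continuity of $\pi$, the measure $\pi_*\mu$ is the Haar measure of $\Y$. Entropy does not increase under factor maps, so
$$\log\beta\ \ge\ h_\mu(S)\ \ge\ h_{\pi_*\mu}(S)\ =\ \log\mathrm M(f)\ \ge\ \log\beta .$$
Hence $\beta$ is a Pisot number and $\mu=m_\beta$. If $\beta$ is not a Pisot number, no such sequence $(x_j)$ exists, which proves (1). If $\beta$ is a Pisot number, every element of $K\cap[0,1)$ has an eventually periodic expansion \cite{Ber,Sch80}. We have shown that $\mu_j\to m_\beta$ for every choice of the $x_j$, which is the last assertion of the theorem.

\smallskip\noindent\textbf{The length of the period.}
Let $\beta$ be a Pisot number, and let $J$ and $k$ be given by Lemma~\ref{lem:merge}. The open set $\val^{-1}(J)$ has positive $m_\beta$-measure. So for all large $q\in\cQ$, every $T$-cycle of level $q$ meets $J$.

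Let $x'$ and $x''$ be purely periodic numbers of level $q$ with $x'-x''\in\Lambda$. Choose $i$ with $T^ix'\in J$. By Lemma~\ref{lem:red}(2) and \eqref{eq:cong}, $\Delta(T^ix')$ and $\Delta(T^ix'')$ are congruent points of $\Omega$. By Lemma~\ref{lem:merge}, $T^{i+k}x'=T^{i+k}x''$. Since $T$ is injective on purely periodic numbers, $x'=x''$.

By \eqref{eq:cong}, the class $x+\Lambda$ contains the purely periodic number $x'=T^mx$, where $m$ is any sufficiently large multiple of $\ord_q(\beta)$. We have just seen that it contains no other. Since $T^nx'$ is also purely periodic,
$$T^nx'=x'\iff T^nx'-x'\in\Lambda\iff(\beta^n-1)x\in\Lambda .$$
This proves (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

A reduced fraction $p/q$ has level $q$, and $(\beta^n-1)p/q\in\Lambda$ if and only if $\beta^n-1\in q\Lambda$. So Theorem~\ref{thm:main} follows from Theorems~\ref{thm:equi}(1) and~\ref{thm:field} when $\beta$ is non-degenerate.

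Let $\beta$ be degenerate; it is then not a Pisot number. Let $m\ge2$ be the least common multiple of the orders of the roots of unity $\zeta$ for which $\zeta\beta$ is a conjugate of $\beta$. Put $\alpha=\beta^m$. This number has no conjugate of modulus $1$. It is non-degenerate: if $\beta_i^m/\beta^m$ is a root of unity, then so is $\beta_i/\beta$, and $\beta_i^m=\beta^m$. The primes dividing $f_0f_d$ are those above which $\beta$ fails to be a unit at some place, so they are the same for $\alpha$ as for $\beta$. We take for $\cQ_0$ the set attached to $\alpha$.

Suppose that a rational $x\in(0,1)$ has an eventually periodic $\beta$-expansion $u_1u_2\cdots$. For $|X|>1$, the series $\sum u_iX^{-i}$ represents a rational function with rational coefficients. Since $x\in\Q$, conjugation gives $x=\sum u_i(\zeta\beta)^{-i}$ for each $\zeta$ as above. Hence
$$\sum_{i\ge1}u_i\beta^{-i}\,(1-\operatorname{Re}\zeta^{-i})=0 .$$
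All terms are non-negative, so $u_i=0$ unless $m\mid i$. It follows that $T_\alpha^nx=T_\beta^{mn}x<\beta^{1-m}$ for all $n$. Thus the $\alpha$-expansion of $x$ is eventually periodic, and its cycle avoids the interval $(\beta^{1-m},1)$.

Now let $x=p/q$ with $q\in\cQ$ large, and apply Theorem~\ref{thm:field} to $\alpha$. If $\alpha$ is not a Pisot number, the expansion cannot be eventually periodic. If it is a Pisot number, the cycle must meet $(\beta^{1-m},1)$. Both cases give a contradiction.\qed

\subsection{Examples}\label{sec:ex}

\subsubsection*{The Tribonacci number}
Let $\beta^3=\beta^2+\beta+1$. For almost every $q$, the expansion of every reduced fraction $p/q$ has the same period length as the Tribonacci sequence $0,0,1,1,2,4,7,\dots$ taken modulo $q$. This also holds for all but finitely many decimal fractions.

\subsubsection*{A non-unit}
Let $\beta=2+\sqrt2$, so that $\Lambda=\Z[\sqrt2,1/2]$. The conjugate of $\beta$ is positive, so by \eqref{eq:iter} a purely periodic number has a non-positive conjugate. Hence no rational in $(0,1)$ is purely periodic. Nevertheless, for almost every $q$, the period length of every reduced $p/q$ is the order of $2+\sqrt2$ modulo the odd part of $q$.

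\subsubsection*{Exceptional denominators}
In base $3/2$, the denominators of the rationals with an eventually periodic expansion form a set of density zero, and only finitely many of them are powers of $5$. This set is infinite: for $n\ge3$, the reduced fraction $2\cdot3^{n-1}/(3^n-2^n)$ has expansion $(10^{n-1})^\infty$. In base $10$, the periods of the fractions $1/(10^n-1)$ do not equidistribute. So neither assertion (1) nor the last assertion of Theorem~\ref{thm:main} holds for all large $q$.

\section{The proportion of purely periodic fractions}\label{sec:count}

We now prove Theorem~\ref{thm:count}. The base $\beta$ is a Pisot number, and $J$ and $k$ are given by Lemma~\ref{lem:merge}. We identify $G$ with the compact group $(\R\times\prod_{\ell\mid f_0}\Z_\ell)/\Z$, of which it is a fundamental domain. Since $\Z\subset\Lambda$, the map $\bar\iota=\pr\circ\,\iota:G\to\Tb$ is a continuous homomorphism.

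A fraction $x=p/q\in[0,1)$ with $q$ prime to $f_0$ defines a point of $G$, all of whose coordinates equal $x$, and $\iota$ sends this point to $\Delta(x)$. By Lemma~\ref{lem:red}(2), the preperiod of $x$ is at most $j$ if and only if this point lies in
$$G_j=\{g\in G:\ \Tt^j\iota(g)\text{ is reduced}\}.$$
Let $\rho_j(\beta)$ be the measure of $G_j$. By Lemma~\ref{lem:red}(3), $G_0$ and $\iota^{-1}(\Rt)$ differ by a null set. We prove that the fractions equidistribute in $G$, that $G_j$ has a null boundary, and that $\bigcup_jG_j$ has full measure.

\subsubsection*{The fractions equidistribute}
The characters of $G$ are indexed by $r\in\Z[1/f_0]$. At $p/q$, the character of index $r$ takes the value $e(r'p/q)$, where $r'$ is an integer congruent to $r$ modulo $q$. Its sum over the reduced fractions of denominator $q$ is a Ramanujan sum, of modulus at most $\gcd(r',q)$. For fixed $r\ne0$ this is bounded, whereas the number of these fractions tends to infinity.

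\subsubsection*{Backward orbits}
Let $U=\pr(\operatorname{int}B\times J)$, a non-empty open subset of $\Tb$. We claim that, for almost every $g\in G$,
\begin{equation}\label{eq:visit}
\beta^{-n}\bar\iota(g)\in U\quad\text{for infinitely many }n\ge0 .
\end{equation}
Under the self-duality of $\Kb\times\R$ given by the trace, the characters of $\Tb$ correspond to elements of $K$. Let $\chi$ correspond to $a\ne0$, and let $\chi_n(g)=\chi(\beta^{-n}\bar\iota(g))$. This is a character of $G$, whose restriction to the real line is $t\mapsto e(t\Tr_{K/\Q}(a\beta^{-n}))$.

Fix $h\ge1$. The sequence $\Tr_{K/\Q}(a(\beta^{-h}-1)\beta^{-n})$ is a non-zero, non-degenerate linear recurrence, so it has finitely many zeros by the Skolem--Mahler--Lech theorem. Thus $\chi_{n+h}\ne\chi_n$ for all large $n$. Hence, for every $H$, the number of pairs $n,n'\le N$ with $\chi_n=\chi_{n'}$ is at most $N^2/H+O_{a,H}(N)$. By orthogonality, $N^{-1}\sum_{n\le N}\chi_n\to0$ in $L^2(G)$.

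By uniform approximation, $N^{-1}\sum_{n\le N}\psi(\beta^{-n}\bar\iota(g))$ tends to $\int\psi$ in $L^2(G)$ for every continuous function $\psi$ on $\Tb$. Taking $\psi\ge0$ non-zero and supported in $U$ gives \eqref{eq:visit}.

\subsubsection*{The boundary of $G_j$ is null}
Let $g$ satisfy \eqref{eq:visit} and have its real coordinate outside $K$. This is the case for almost every $g$. Choose $n\ge k$ and a lift $Q\in\operatorname{int}B\times J$ of $\beta^{-n}\bar\iota(g)$.

Any reduced lift of $\beta^j\bar\iota(g)$ has the form $\Tt^{n+j}Q'$, with $Q'\in\Omega$ congruent to $Q$. By Lemma~\ref{lem:merge}, it equals $\Tt^{n+j}Q$. By Lemma~\ref{lem:red}(1), a reduced lift exists. Therefore
\begin{equation}\label{eq:test}
g\in G_j\iff\Tt^j\iota(g)=\Tt^{n+j}Q .
\end{equation}
Let $g'$ be close to $g$, and put $w=\iota(g')-\iota(g)$. Then $Q+\beta^{-n}w$ lies in $\operatorname{int}B\times J$ and lifts $\beta^{-n}\bar\iota(g')$, so \eqref{eq:test} holds for $g'$ with this lift. The real coordinates of $\iota(g)$ and $Q$ are not in $K$, so their first $n+j$ digits do not change under a small perturbation. When $g$ is replaced by $g'$, both sides of the equation in \eqref{eq:test} are thus translated by $\beta^jw$. Hence $g'\in G_j$ if and only if $g\in G_j$, and $g$ is not on the boundary of $G_j$.

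It follows that the proportion of reduced fractions $p/q$ that lie in $G_j$ tends to $\rho_j(\beta)$.

\subsubsection*{The limit of $\rho_j(\beta)$}
The sets $G_j$ increase with $j$. By the ergodicity of $T$, the orbit of the real coordinate of almost every $g\in G$ enters $J$. Let $P$ be a reduced point congruent to $\iota(g)$. By Lemma~\ref{lem:merge}, $\Tt^j\iota(g)=\Tt^jP$ for large $j$, and then $g\in G_j$. Hence $\rho_j(\beta)\to1$, which completes the proof of Theorem~\ref{thm:count}.\qed

\section{Conclusion}

Theorem~\ref{thm:main} describes the periodic expansions of almost every denominator in every algebraic base that has no conjugate on the unit circle. It says nothing about the remaining bases, because the map $\pi$ does not exist for them. In particular, we have not settled Schmidt's conjecture that every rational has an eventually periodic expansion in a Salem base.

Two questions remain in the Pisot case. The set $\cQ_0$ contains all but $O(M^{2/3})$ of the primes up to $M$ modulo which $f$ splits completely, but the other primes would require a version of Lemma~\ref{lem:bou} over products of extension fields. Also, although equidistribution can fail for infinitely many denominators, we do not know whether the period of $p/q$ can differ from $\ord_q(\beta)$ for infinitely many $q$.

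\end{document}
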